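# Griffiths positivity and optimal $L^2$ extension: an exact local equivalence and global counterexamples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Inayama and Liu–Xu characterized curvature lower bounds of smooth Hermitian metrics by asymptotic estimates for the $L^2$-extension index. We prove an exact version, with the best constant and no error term, for continuous metrics in every dimension and rank. In particular, Griffiths semipositivity is equivalent to optimal $L^2$ extension on all sufficiently small cylinders. Deng and Wang expected this equivalence without a restriction on size. We show that it then fails whenever the dimension and the rank are both at least two. For singular metrics it can fail at every scale.

## 1. Introduction

### Notation

A *polyball* is a domain $P=A(\mathbb B^{n_1}\times\dots\times\mathbb B^{n_k})\subset\mathbb C^n$ with $A\in GL(n,\mathbb C)$. Examples are balls, polydiscs and *cylinders*, the unitary images of $\Delta_r\times\mathbb B^{n-1}_s$. Let $\lambda_P$ be Lebesgue measure on $P$, normalized to have mass one.

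Let $(E,h)$ be a Hermitian holomorphic vector bundle over a domain $\Omega\subset\mathbb C^n$. For $a+P\subset\Omega$ and $0\ne\xi\in E_a$, the *$L^2$-extension index* is
$$
L_h(a,P,\xi)=\frac1{|\xi|_h^2}\inf\Big\{\int_P|s(a+z)|_h^2\,d\lambda_P(z):\ s\in H^0(a+P,E),\ s(a)=\xi\Big\}.
$$
The *optimal $L^2$-extension condition* of [DNWZ] says that $L_h\le1$ on all cylinders.

We call $h$ *semipositive* if $|\eta|^2_{h^*}$, or equivalently $\log|\eta|^2_{h^*}$, is plurisubharmonic (psh) for every local holomorphic section $\eta$ of $E^*$. For smooth $h$ this is Griffiths semipositivity.

We identify a Hermitian form $q(z)=\sum q_{jl}z_j\bar z_l$ with $i\partial\bar\partial q$, and put $\omega=i\partial\bar\partial|z|^2$. For a continuous real $(1,1)$-form $\theta$, we write $i\Theta_h\ge\theta$ if $he^{q}$ is semipositive on every open set on which $q\le\theta$. For smooth $h$ this is the usual inequality $i\Theta_h\ge_{\rm Grif}\theta\otimes\mathrm{Id}$.

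### Known results

* Deng–Ning–Wang–Zhou [DNWZ] showed that the optimal $L^2$-extension condition implies semipositivity. By the optimal extension theorems of Błocki [B1] and Guan–Zhou [GZ], the converse holds if $n=1$, if the rank is one, or if $h$ is Nakano semipositive.
* For $n=1$ and smooth $h$, Inayama [I1] proved that $L_h(a,\Delta_r,\cdot)\le e^{-g(r)r^2}$ for all small $r$ implies $i\Theta_h(a)\ge2g(0)\omega$. Here $g\ge0$ is lower semicontinuous. He also proved a converse with an $\varepsilon$-loss.
* For smooth $h$ and any $n$, Liu–Xu [LX, Theorem 1.1] proved that $i\Theta_h(a)\ge c\omega$ if and only if, for every $\varepsilon>0$, one has $L_h\le1-(c-\varepsilon)\int_P|z|^2d\lambda_P$ on all sufficiently small cylinders centred at $a$.
* Inayama [I2] recently refined this to a second-order expansion of $L_h$ with remainder $O((\operatorname{diam}P)^4)$, again for smooth $h$.

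For a general smooth semipositive metric these results give only $L_h\le1+O((\operatorname{diam}P)^4)$. Deng and Wang expected that semipositivity is equivalent to the optimal $L^2$-extension condition; see the paragraph after Theorem 1.1 in [LX].

In a related direction, Varolin [V] showed that Griffiths positivity cannot replace Nakano positivity in the extension theorem for hypersurfaces. There a restriction map fails to be surjective. The question here concerns the norm of extensions from a point.

### New results

**Theorem 1.** *Let $h$ be a continuous, positive definite Hermitian metric on $E\to\Omega$, and let $\theta$ be a continuous real $(1,1)$-form of any signature. The following are equivalent.*

**(a)** $i\Theta_h\ge\theta$.

**(b)** *Whenever a Hermitian form $q$ satisfies $q\le\theta$ near a point $a_0$, there is a neighbourhood $U$ of $a_0$ such that*
$$
L_h(a,P,\xi)\le\int_Pe^{-q}\,d\lambda_P\qquad\text{for all polyballs } a+P\subset U\text{ and all }\xi\ne0 .
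$$

**(c)** *For every $a\in\Omega$, every cylinder $P$ and every $\xi\ne0$,*
$$
\liminf_{t\to0^+}\ t^{-2}\log L_h(a,tP,\xi)\le-\int_P\theta_a\,d\lambda_P .
$$

*If $h$ is $C^2$, then (c) at a single point $a$ implies $i\Theta_h(a)\ge\theta_a$.*

The last assertion contains the main theorems [I1, Theorems 1.3 and 1.4]. The principal new implication is (a)⇒(b). It says, for example, that $i\Theta_h\ge c\omega$ gives $L_h\le\int_Pe^{-c|z|^2}d\lambda_P$ on small polyballs. The bound in (b) is best possible for every $P$, since $h=e^{-q}I$ gives equality. The case $\theta=q=0$ proves the local form of the Deng–Wang expectation.

Theorem 1 rests on an estimate on a single domain, which needs no continuity.

**Theorem 2.** *There is a constant $C_n\ge1$, depending only on $n$, with the following property. Let $P$ be a polyball and $\mu=w\lambda_P$ a probability measure, where $w>0$ is continuous, $w(e^{it}z)=w(z)$ and $\sup w\le W\inf w$. Let $h$ be a semipositive metric on $P\times\mathbb C^r$ such that*
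$$
I\le h\le(1+\varepsilon)I\ \text{ on }P,\qquad \kappa:=C_nW\varepsilon<1 .
$$
*Define a Hermitian matrix $N$ by $\xi^*N\xi=\min\{\int|s|_h^2\,d\mu: s\text{ holomorphic},\ s(0)=\xi\}$. Then:*

**(i)** $N\le h(0)$.

**(ii)** *A vector $\xi\ne0$ satisfies $\xi^*N\xi=|\xi|^2_{h(0)}$ if and only if it extends to a holomorphic section of constant length whose orthogonal complement is a holomorphic subbundle.*

**(iii)** *With $T=\log\det h(0)-\int\log\det h\,d\mu$,*
$$
(1-\kappa)\,T\le-\log\det\big(h(0)^{-1}N\big)\le T .
$$

For $\mu=\lambda_P$, the eigenvalues of $h(0)^{-1}N$ are the critical values of $L_h(0,P,\cdot)$. The number $T$ depends only on the curvature of $\det h$. So (iii) expresses the indices in terms of curvature with a small *relative* error, even where the curvature vanishes to infinite order.

Part (ii) uses one domain and one vector, whereas the flatness criteria of [I1, I2, LX] use all small domains and all vectors. For $n=r=1$ and $w=1$, it is known without a smallness assumption, by work of Guan–Mi; see [LX, Theorem 1.4].

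The next two theorems show that neither the restriction to small domains nor the regularity hypothesis can be dropped from Theorem 1.

**Theorem 3.** *Let $n\ge2$, $r\ge2$ and $d\ge1$ be integers. There are a smooth Griffiths positive metric $h$ on $\mathbb C^n\times\mathbb C^r$ and a vector $\xi\neq0$ such that, for every polyball $P$ and some $c_P>0$,*
$$
L_h(0,RP,\xi)\ge c_PR^d\qquad\text{for all large }R .
$$

Thus the Deng–Wang expectation holds exactly when $n=1$ or $r=1$. By Theorems 1 and 3, the optimal $L^2$-extension condition is not a local condition. The index of this metric is continuous in the centre, so the failure occurs on an open set of centres. Hence the metric also lacks the minimal extension property of [HPS].

**Theorem 4.** *There are a semipositive singular Hermitian metric $h$ on $\mathbb B^3\times\mathbb C^3$ and a vector $\xi$ with $|\xi|_{h(0)}=1$ such that no holomorphic germ $s$ with $s(0)=\xi$ has $|s|_h^2$ integrable near $0$.*

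The proof of Theorem 2 does not use the Ohsawa–Takegoshi theorem. Duality expresses the possible failure of (i) through the distance from a certain vector function to the pluriharmonic functions. Semipositivity controls the mean value defects of that function on analytic discs, and Section 2 shows that these defects control the distance.

## 2. Approximation by pluriharmonic functions

Let $D=\mathbb B^{n_1}\times\dots\times\mathbb B^{n_k}$, with points $z=(z^{(1)},\dots,z^{(k)})$, and let $\lambda=\lambda_D$. In Sections 2 and 3, $C$ denotes constants depending only on $D$. There are finitely many such $D$ for each $n$.

Put $\rho(z)=\max_j|z^{(j)}|$ and $\nu=\rho^{1-2n}\lambda$. In polar coordinates $z=\rho\zeta$, $\zeta\in\partial D$, we have $d\nu=2n\,d\rho\,d\varsigma(\zeta)$ for a probability measure $\varsigma$. In particular $\lambda\le\nu$ and $\nu(D)=2n$.

We recall some facts about $\mathbb B^m$ from [R, §2.2]. The map
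$$
\phi_z(y)=\frac{z-s_zy-(1+s_z)^{-1}\langle y,z\rangle z}{1-\langle y,z\rangle},\qquad s_z=\sqrt{1-|z|^2},
$$
is an involutive automorphism exchanging $0$ and $z$. Writing $J_z$ for its real Jacobian, we have
$$
1-|\phi_z(y)|^2=\frac{(1-|z|^2)(1-|y|^2)}{|1-\langle y,z\rangle|^2},\qquad
J_z(y)=\Big(\frac{1-|z|^2}{|1-\langle y,z\rangle|^2}\Big)^{m+1}. \tag{1}
$$
Automorphisms fixing $0$ are unitary.

On $D$ we define $\phi_z$ factor by factor, and again write $J_z$ for its Jacobian. Note that $\phi_{e^{it}z}(e^{it}y)=e^{it}\phi_z(y)$.

Let $\Phi=-\sum_j\log(1-|z^{(j)}|^2)$. The maps $\phi_z$ are isometries of the Kähler metric $i\partial\bar\partial\Phi$, whose norm is
$$
|v|_z^2=\sum_j\Big(\frac{|v^{(j)}|^2}{1-|z^{(j)}|^2}+\frac{|\langle v^{(j)},z^{(j)}\rangle|^2}{(1-|z^{(j)}|^2)^2}\Big).
$$
It follows from this formula that, for $0\le t\le1$,
$$
|v|_{tz}\le|v|_z,\qquad |z|_{tz}\le\frac{\sqrt k\,\rho(z)}{1-t\rho(z)}. \tag{2}
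$$
We write $|\cdot|_\Phi$ for the dual norm on $1$-forms.

We use the following theorem of Donnelly–Fefferman [DF]; see [B2] for this formulation. *Let $\psi$ be smooth and strictly psh on a pseudoconvex domain, with $i\partial\psi\wedge\bar\partial\psi\le i\partial\bar\partial\psi$. Then for every smooth $\bar\partial$-closed $(0,1)$-form $\beta$ there is a solution of $\bar\partial v=\beta$ with $\int|v|^2\le C_0\int|\beta|^2_{i\partial\bar\partial\psi}$, where $C_0$ is an absolute constant.* On $D$ it applies to $\psi=\Phi/k$.

For a locally bounded Borel function $f$ on $D$, define its mean value defect
$$
\delta f(z,y)=\frac1{2\pi}\int_0^{2\pi}f\big(\phi_z(e^{it}y)\big)\,dt-f(z),\qquad z\in D,\ y\in\tfrac12D .
$$
If $f$ is psh, then $\delta f\ge0$.

**Lemma 5.** *For every locally bounded Borel map $f:D\to\mathbb C^r$ there is a pluriharmonic map $p:D\to\mathbb C^r$ with*
$$
\int_D|f-p|^2d\lambda\le C\int_D\int_{\frac12D}|\delta f(z,y)|^2\,d\lambda(y)\,d\nu(z).
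$$

*Proof.* By summing over components we may assume $r=1$. Put $\mathcal E(z)=\int_{\frac12D}|\delta f(z,y)|^2d\lambda(y)$. We may assume $\int\mathcal E\,d\nu<\infty$.

*Step 1: smoothing.* Fix $\chi\in C_c^\infty(\frac12D)$, invariant under $U(n_1)\times\dots\times U(n_k)$, with $\int\chi\,d\lambda=1$. Set
$$
Sf(z)=\int f(\phi_z(y))\chi(y)\,d\lambda(y)=\int f(x)K(z,x)\,d\lambda(x),\qquad K(z,x)=\chi(\phi_z(x))J_z(x).
$$
The kernel $K$ is smooth. Its support in $x$ is compact, locally uniformly in $z$. Hence $F=Sf$ is smooth. Since $\chi$ is circle-invariant, $F(z)-f(z)=\int\delta f(z,y)\chi(y)\,d\lambda(y)$, and therefore
$$
|F-f|^2\le C\mathcal E. \tag{3}
$$

For $z,z'\in D$ we have $\phi_z\circ\phi_{z'}=\phi_{\phi_z(z')}\circ V$ with $V\in U(n_1)\times\dots\times U(n_k)$. Thus $S(f\circ\phi_z)=F\circ\phi_z$.

Let $K_{jl}(x)=\partial_{z_j}\partial_{\bar z_l}K(0,x)$. This function is bounded and supported in $\frac12D$. It has integral zero because $S1=1$. It is circle-invariant because $K(e^{it}z,e^{it}x)=K(z,x)$. Consequently
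$$
(F\circ\phi_z)_{j\bar l}(0)=\int f(\phi_z(x))K_{jl}(x)\,d\lambda(x)=\int_{\frac12D}\delta f(z,x)K_{jl}(x)\,d\lambda(x).
$$
Let $b(z)$ be the supremum of $|\sum F_{j\bar l}(z)v_j\overline{v'_l}|$ over $|v|_z=|v'|_z=1$. Since $\phi_z$ is a holomorphic isometry, we obtain
$$
b^2\le C\mathcal E. \tag{4}
$$

*Step 2: removing $\partial\bar\partial F$.* We follow the classical scheme of a Poincaré homotopy followed by a $\bar\partial$-equation. Define $\beta=\sum\beta_l\,d\bar z_l$ and $\gamma=\sum\gamma_j\,dz_j$ by
$$
\beta_l(z)=\int_0^1t\sum_jz_jF_{j\bar l}(tz)\,dt,\qquad
\gamma_j(z)=\int_0^1t\sum_l\bar z_lF_{j\bar l}(tz)\,dt .
$$
Differentiation gives $\bar\partial\beta=0$, $\partial\gamma=0$ and
$$
\partial_{z_j}\beta_l+\partial_{\bar z_l}\gamma_j=\int_0^1\frac d{dt}\big(t^2F_{j\bar l}(tz)\big)\,dt=F_{j\bar l}(z). \tag{5}
$$
By (2), at the point $\rho\zeta$ both $|\beta|_\Phi$ and $|\gamma|_\Phi$ are at most $\sqrt k\int_0^\rho b(x\zeta)(1-x)^{-1}dx$. Hardy's inequality, written in the variable $1-x$, states that
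$$
\int_0^1\Big(\int_0^\rho\frac{b(x\zeta)}{1-x}\,dx\Big)^2d\rho\le4\int_0^1b(x\zeta)^2dx .
$$
Integrating in $\zeta$ and using $\lambda\le\nu$ and (4), we get
$$
\int_D\big(|\beta|_\Phi^2+|\gamma|_\Phi^2\big)\,d\lambda\le8k\int_Db^2d\nu\le C\int_D\mathcal E\,d\nu .
$$

Apply the Donnelly–Fefferman theorem to $\beta$ and $\bar\gamma$. It gives $v_1,v_2$ with $\bar\partial v_1=\beta$, $\partial v_2=\gamma$ and $\int(|v_1|^2+|v_2|^2)\,d\lambda\le C\int\mathcal E\,d\nu$. By (5), $p=F-v_1-v_2$ is pluriharmonic. Together with (3), this proves the lemma. ∎

**Lemma 6.** *Let $u\ge0$ be psh and integrable on $D$, and put $\tilde u(z)=\frac1{2\pi}\int_0^{2\pi}u(e^{it}z)\,dt-u(0)\ge0$. Then*
$$
\int_D\int_{\frac12D}\delta u(z,y)\,d\lambda(y)\,d\nu(z)\le C\int_D\tilde u\,d\lambda .
$$

*Proof.* The defect $\delta\tilde u(z,y)$ is the average over $t$ of $\delta u(e^{it}z,e^{it}y)\ge0$. So the left side is unchanged when $u$ is replaced by $\tilde u$. Since $\tilde u\ge0$, it is at most
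$$
\int_D\int_{\frac12D}\tilde u(\phi_z(y))\,d\lambda(y)\,d\nu(z)=\int_D\tilde u(x)\Big(\int_{\phi_x(\frac12D)}J_z(x)\,d\nu(z)\Big)d\lambda(x).
$$
Here we used that $\phi_z(x)\in\frac12D$ if and only if $\phi_x(z)\in\frac12D$, which follows from (1).

It remains to bound the inner integral uniformly in $x$. Where $\rho(z)\le\frac12$, we have $J_z(x)\le4^{n+k}$, and $\nu$ has finite mass. Where $\rho(z)>\frac12$, we have $d\nu\le2^{2n-1}d\lambda$. Moreover, for $z\in\phi_x(\frac12D)$, formula (1) gives $1-|z^{(j)}|^2\le4(1-|x^{(j)}|^2)$, and so $J_z(x)\le4^{n+k}J_x(z)$. Since $\int_DJ_x\,d\lambda=1$, the bound follows. ∎

## 3. Proof of Theorem 2

After a linear change of variables, $P=D$. We write sections of $E$ as columns and sections of $E^*$ as rows. With $H=h^{-1}$, we have $|s|_h^2=s^*hs$ and $|\eta|^2_{h^*}=\eta H\eta^*$.

Define a Hermitian matrix $M$ by
$$
\alpha M\alpha^*=\min\Big\{\int\eta H\eta^*d\mu:\ \eta\text{ holomorphic},\ \eta(0)=\alpha\Big\}.
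$$
The minimizers defining $M$ and $N$ exist and depend linearly on the prescribed value, because $h$ and $w$ are bounded above and below. The submean inequality on circles gives $M\ge H(0)$. We shall prove
$$
N^{-1}\ge(1-\kappa)M+\kappa H(0). \tag{6}
$$

Fix a row $\alpha$ and let $\eta$ be its minimizer. Put
$$
\sigma=H\eta^*,\qquad u=\eta H\eta^*=|\sigma|_h^2,\qquad \Gamma=\int\tilde u\,d\mu=\alpha\big(M-H(0)\big)\alpha^* .
$$
By polarization, each component of $\sigma$ is a linear combination of locally bounded psh functions. In particular $\sigma$ is Borel and locally bounded.

*Step 1: a duality identity.* Let $A^2$ be the subspace of holomorphic sections in $L^2(h,\mu)$. For $s\in A^2$, circle-invariance of $\mu$ gives
$$
\langle s,\sigma\rangle_{L^2(h,\mu)}=\int\eta s\,d\mu=\alpha s(0).
$$
The squared norm of the functional $s\mapsto\alpha s(0)$ on $A^2$ is $\sup_\xi|\alpha\xi|^2/(\xi^*N\xi)=\alpha N^{-1}\alpha^*$. This is therefore the squared norm of the projection of $\sigma$ to $A^2$. By Pythagoras,
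$$
\alpha(M-N^{-1})\alpha^*=\operatorname{dist}_{L^2(h,\mu)}(\sigma,A^2)^2. \tag{7}
$$

*Step 2: the defects of $\sigma$.* Fix $z\in D$ and $y\in\frac12D$. Since $h$ is semipositive,
$$
B(\eta_1,\eta_2)=\delta(\eta_1H\eta_2^*)(z,y)
$$
is a positive semidefinite Hermitian form on holomorphic rows. For a constant unit row $e$, the function $eHe^*$ takes values in $[(1+\varepsilon)^{-1},1]$, so $B(e,e)\le\varepsilon$. By Cauchy–Schwarz,
$$
|e\,\delta\sigma(z,y)|^2=|B(e,\eta)|^2\le\varepsilon\,\delta u(z,y).
$$
Taking the supremum over $e$ gives $|\delta\sigma|^2\le\varepsilon\,\delta u$.

Lemmas 5 and 6 now provide a pluriharmonic $p$ with $\int|\sigma-p|^2d\lambda\le C\varepsilon\int\tilde u\,d\lambda$. Both integrands are nonnegative, so
$$
\int|\sigma-p|^2d\mu\le CW\varepsilon\,\Gamma. \tag{8}
$$

*Step 3: discarding the antiholomorphic part.* Write $p=s+\bar g$ with holomorphic columns $s,g$ and $g(0)=0$. On each circle $t\mapsto e^{it}z$, the functions $s$ and $\bar g$ are orthogonal for the Euclidean inner product. Since $p\in L^2(\mu)$, both lie in $L^2(\mu)$, and they are orthogonal there.

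The row $g^{T}$ vanishes at $0$, so minimality of $\eta$ gives $\int g^TH\eta^*d\mu=0$. This says that $\sigma$ is also orthogonal to $\bar g$ for the Euclidean inner product. Hence
$$
\int|\sigma-p|^2d\mu=\int|\sigma-s|^2d\mu+\int|g|^2d\mu .
$$
Choose $C_n\ge\max(1,2C)$, with $C$ as in (8). Then $\varepsilon<1$, so $h\le2I$ and
$$
\operatorname{dist}_{L^2(h,\mu)}(\sigma,A^2)^2\le\kappa\,\Gamma. \tag{9}
$$
Equations (7) and (9) prove (6).

*Proof of (i).* By (6) and $M\ge H(0)$, we have $N^{-1}\ge H(0)$. Thus $N\le h(0)$.

*Proof of (ii).* Suppose that equality holds for $\xi$. Since $h(0)-N\ge0$, we have $N\xi=h(0)\xi$. For $\alpha=\xi^*h(0)$ this gives $N^{-1}\alpha^*=\xi=H(0)\alpha^*$. Then (6) forces $\Gamma=0$.

By (9), $\sigma$ agrees almost everywhere with a holomorphic section. It does so everywhere, because a psh function is at each point the limit of its averages over small balls. Now $\sigma(0)=\xi$. The function $|\sigma|_h^2=\eta\sigma$ is real and holomorphic, hence constant. Finally, $\sigma^\perp=\ker\eta$ is a holomorphic subbundle.

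Conversely, suppose such a section $\sigma$ exists. Every holomorphic extension of $\xi$ has the form $f\sigma+s'$, with $s'\perp\sigma$, $f$ holomorphic and $f(0)=1$. Its squared norm is at least $|\xi|^2_{h(0)}\int|f|^2d\mu\ge|\xi|^2_{h(0)}$, and $\sigma$ attains this value.

*Proof of (iii).* The minimal extensions are $X\xi$ for a holomorphic matrix $X$ with $X(0)=I$. Thus $N=\int X^*hX\,d\mu$. Since $\log\det$ is concave and $\log|\det X|^2$ is psh,
$$
\log\det N\ge\int\big(\log\det h+\log|\det X|^2\big)\,d\mu\ge\int\log\det h\,d\mu .
$$
This is the upper bound. The same argument gives $\log\det M\ge-\int\log\det h\,d\mu$. By (6) and concavity,
$$
-\log\det N\ge-(1-\kappa)\int\log\det h\,d\mu-\kappa\log\det h(0).
$$
Adding $\log\det h(0)$ gives the lower bound. ∎

## 4. Proof of Theorem 1

**(a)⇒(b).** Let $\varepsilon=1/(4C_n)$. Choose a holomorphic frame near $a_0$ in which $h(a_0)=(1+\varepsilon/2)I$. By continuity, $a_0$ has a neighbourhood $U$ on which $q\le\theta$ and such that
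$$
I\le h(z)e^{q(z-a)}\le(1+\varepsilon)I,\qquad|q(z-a)|\le\tfrac12\log2\qquad(a,z\in U).
$$
The metric $h(z)e^{q(z-a)}$ is semipositive on $U$, since $q(z-a)-q(z)$ is pluriharmonic.

For $a+P\subset U$, apply Theorem 2(i) to $h(a+z)e^{q(z)}$, with $w=e^{-q}/\int_Pe^{-q}d\lambda_P$ and $W=2$. It gives an extension $s$ of $\xi$ with
$$
\int_P|s(a+z)|_h^2\,d\lambda_P\le|\xi|_h^2\int_Pe^{-q}d\lambda_P .
$$

**(b)⇒(c).** For $\tau>0$, the form $q=\theta_a-\tau|z|^2$ satisfies $q\le\theta$ near $a$. Moreover,
$$
\log\int_{tP}e^{-q}d\lambda_{tP}=-t^2\int_Pq\,d\lambda_P+O(t^4).
$$
Let $t\to0$ and then $\tau\to0$.

**(c)⇒(a).** We combine the Jensen argument of [GZ, HPS, DNWZ] with the standard test-function criterion for subharmonicity.

Let $\eta$ be a nonvanishing holomorphic section of $E^*$ near $a$, and put $v=\log|\eta|^2_{h^*}$. Choose $\xi\ne0$ with $|\eta(a)\xi|=|\eta(a)|_{h^*}|\xi|_h$. For any square-integrable extension $s$ of $\xi$ to $a+tP$, we have $\log|\eta s|^2\le v+\log|s|_h^2$. Average this inequality, using the submean inequality on the left and Jensen's inequality on the right. The result is
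$$
\int_Pv(a+tz)\,d\lambda_P(z)-v(a)\ge-\log L_h(a,tP,\xi). \tag{10}
$$

Let $\psi$ be a $C^2$ function touching $v$ from above at $a$, and let $\mathcal L$ be its Levi form at $a$. By Taylor's formula and circle-invariance, the left side of (10) is at most $t^2\int_P\mathcal L\,d\lambda_P+o(t^2)$. So (c) gives $\int_P(\mathcal L-\theta_a)\,d\lambda_P\ge0$ for every cylinder $P$. Letting $P$ collapse to a disc in an arbitrary direction, we obtain
$$
\mathcal L\ge\theta_a. \tag{11}
$$

If $h$ is $C^2$, take $\psi=v$, where $\eta(a)\neq0$ is arbitrary and the covariant derivative of $\eta$ vanishes at $a$. Then (11) says that $i\Theta_h(a)\ge\theta_a$. This proves the last assertion of the theorem.

In general, work on an open set where $q\le\theta$. By (11), every $C^2$ function touching $v-q$ from above has a nonnegative Levi form at the point of contact.

Fix any linear coordinates and a small closed ball. Let $g$ be the harmonic function on the ball with boundary values $v-q$. If $v-q>g$ somewhere, then $v-q-g+\tau|z|^2$ has an interior maximum for small $\tau>0$. At that point $g-\tau|z|^2$, plus a constant, touches $v-q$ from above and has negative Laplacian. This is impossible.

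Thus $v-q$ is subharmonic in all linear coordinates, and hence psh. For a general holomorphic $\eta$, the continuous function $|\eta|^2_{h^*}e^{-q}$ is therefore psh where $\eta\ne0$. It trivially satisfies the submean inequality at its zeros. So $he^q$ is semipositive. ∎

## 5. Proof of Theorem 3

The construction is torus-invariant. It was suggested by the theory of toric vector bundles, where ample bundles need not be globally generated [DJS].

It suffices to treat $r=2$. For larger $r$, take the orthogonal sum with copies of the positive line bundle metric $(1+|z|^2)^{-1}$.

**The metric.** Over $\mathbb C^2$ with coordinates $(x,y)$, define a Hermitian form on rows $\eta=(a,b)$ by
$$
H_0(\eta)=|b|^2+|x|^2|a+xyb|^2+|y|^2|a-xyb|^2 .
$$
It is positive definite away from the origin. It is Griffiths seminegative there, being a sum of squared moduli of holomorphic functions of $(x,y,a,b)$.

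Choose a smooth function $0\le\chi\le1$, supported in the unit ball and equal to $1$ near $0$. For $0<\tau\le1$, put
$$
H_\tau(\eta)=H_0(\eta)+\tau\chi(x,y)|a|^2 .
$$
This metric is smooth and positive definite on all of $\mathbb C^2$. Outside $\operatorname{supp}d\chi$ it is locally again a sum of squared moduli, so it is seminegative.

The set $\operatorname{supp}d\chi$ is compact and avoids the origin. On it, the curvature of $H_\tau$ converges uniformly to that of $H_0$ as $\tau\to0$. Since $\log(1+|x|^2+|y|^2)$ is strictly psh, we can fix $\tau$ so small that
$$
G=(1+|x|^2+|y|^2)^{1/4}H_\tau
$$
is Griffiths seminegative on $\mathbb C^2$.

Let $m=2d+10$, substitute $x=z_1^m$ and $y=z_2^m$, and define $h$ on $\mathbb C^n\times\mathbb C^2$ by
$$
h^*(z)=(1+|z|^2)\,G(z_1^m,z_2^m).
$$
Holomorphic pullback preserves seminegativity, and the factor $1+|z|^2$ makes it strict. So $h$ is smooth and Griffiths positive. Let $\xi=(1,0)^T$.

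**The lower bound.** After replacing $P$ by a dilate, we may assume that it contains the unit polydisc. For $R\ge1$, the domain $RP$ then contains the polydiscs
$$
Q_+=\{|z_1|<R^{-1/2},\ |z_j|<R\ (j\ne1)\},\qquad Q_-=\{|z_2|<R^{-1/2},\ |z_j|<R\ (j\ne2)\}.
$$
Each has volume $\pi^nR^{2n-3}$.

Consider the holomorphic rows $\eta_\pm=(\pm xy,1)$. We have
$$
H_0(\eta_+)=1+4|x|^4|y|^2,\qquad H_0(\eta_-)=1+4|x|^2|y|^4,\qquad\tau\chi|xy|^2\le1 .
$$
Hence $H_\tau(\eta_\pm)\le6$ on $Q_\pm$. With $C$ independent of $R$, it follows that
$$
|\eta_\pm|^2_{h^*}\le CR^{m/2+2}\quad\text{on }Q_\pm. \tag{12}
$$

Let $s=(s_1,s_2)^T$ be holomorphic on $RP$ with $s(0)=\xi$. Put
$$
f_\pm=\eta_\pm s=s_2\pm z_1^mz_2^ms_1 .
$$
The Taylor coefficients of $z_1^mz_2^m$ in $f_+$ and $f_-$ differ by $2s_1(0)=2$. So for at least one sign this coefficient has modulus at least $1$. For that sign, orthogonality of monomials gives
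$$
\int_{Q_\pm}|f_\pm|^2\ge\int_{Q_\pm}|z_1z_2|^{2m}=\frac{R^m}{(m+1)^2}\,\pi^nR^{2n-3}.
$$
Now use $|s|_h^2\ge|f_\pm|^2/|\eta_\pm|^2_{h^*}$ and (12), and divide by $\operatorname{Vol}(RP)=R^{2n}\operatorname{Vol}(P)$. We obtain
$$
L_h(0,RP,\xi)\ge c_PR^{m/2-5}=c_PR^d .\qquad∎
$$

The rescaled metrics $h(Rz)$ show that on a fixed polyball no constant at all bounds the indices of all Griffiths positive metrics. In particular, Theorem 2(i) is false without a bound on $\varepsilon$.

## 6. Proof of Theorem 4

**The metric.** Take the fibre of $E^*$ to be
$$
\{(a,b)\in\mathbb C\times\mathbb C^3:\ b_1+b_2+b_3=0\},
$$
and put $g=(z_1z_2z_3)^3$. Choose a smooth real function $\chi$ on $\mathbb C^3\setminus\{0\}$ with $\chi(tz)=\chi(z)$ for $t>0$. We require $\chi=1$ near the punctured $z_1$-axis and $\chi=0$ near the other two punctured axes. Define
$$
G_z(a,b)=|a+\chi(z)g(z)b_2|^2+\sum_{j=1}^3|z_j|^{16}|b_j|^2,\qquad G_0(a,b)=|a|^2 .
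$$
The form $G$ is continuous on $\mathbb C^3$. It is smooth and positive definite off the three axes. Near every nonzero point outside $\operatorname{supp}d\chi$, it is a sum of squared moduli of holomorphic functions.

The compact set $\Sigma=\operatorname{supp}d\chi\cap\{|w|=1\}$ avoids the axes. The substitution $z=tw$, $b=t^{-8}b'$ turns $G$ into
$$
|a+t\chi(w)g(w)b_2'|^2+\sum_j|w_j|^{16}|b_j'|^2 .
$$
This family is smooth in $(t,w)$ and positive definite for $0\le t\le1$ and $w$ near $\Sigma$. It is seminegative at $t=0$. So on $\Sigma$ its Griffiths curvature is at most $At\,i\partial\bar\partial|w|^2$ for some constant $A>0$. In the original coordinates, the curvature of $G$ is at most $A|z|^{-1}\omega$ on $\operatorname{supp}d\chi\cap\{0<|z|<1\}$.

Set $h^*=e^{4A|z|}G$ on $\mathbb B^3$. Since $i\partial\bar\partial|z|\ge\omega/(4|z|)$, the function $|\eta|^2_{h^*}$ is psh away from $0$ for every local holomorphic $\eta$. It is continuous, so it is also psh across $0$. Its dual $h$, given by
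$$
|\xi|_h=\sup\{|\eta(\xi)|:|\eta|_{h^*}\le1\},
$$
is therefore a semipositive singular Hermitian metric. The vector $\xi\in E_0$ defined by $(a,b)\mapsto a$ has length $1$.

**The obstruction.** Write a holomorphic germ $s$ of $E$ as $(a,b)\mapsto s_0a+\sum_js_jb_j$, with holomorphic coefficients. Suppose that $|s|_h^2$ is integrable near $0$. Pair $s$ with
$$
\eta_1=(-g,(0,1,-1)),\qquad\eta_2=(0,(-1,0,1)),\qquad\eta_3=(0,(1,-1,0)).
$$
The holomorphic germs $f_j=\eta_j(s)$ satisfy
$$
f_1+f_2+f_3=-g\,s_0. \tag{13}
$$

Near a nonzero point of the $z_j$-axis we have $|\eta_j|^2_{h^*}\le C|z'|^{16}$, where $z'\in\mathbb C^2$ denotes the other two coordinates. Thus $|f_j|^2|z'|^{-16}$ is integrable near such points close to $0$. In $\mathbb C^2$, the function $|z'|^{2\ell-16}$ is integrable near $0$ only for $\ell>6$. So $f_j$ vanishes to order at least $7$ along the $z_j$-axis.

The monomial $g$ vanishes to order exactly $6$ along each axis. It therefore occurs in none of the Taylor series of $f_1,f_2,f_3$. By (13), $s_0(0)=0$, and so $s(0)\ne\xi$. ∎
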